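\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Prb}{\mathbb{P}}

\title{Viscosity Estimation for the Stochastic Navier--Stokes Equations by Energy Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cialenco and Glatt-Holtz on the consistency and asymptotic normality of spectral estimators for the viscosity of the 2D Navier--Stokes equations with additive noise. Earlier proofs compare the solution with that of the linear equation. Here It\^o's formula for a single Fourier mode of the nonlinear solution is read as a scalar linear ODE for the energy dissipated by that mode. The resulting pathwise inequality gives both the required regularity and the asymptotics of the estimators. The proof covers periodic and bounded domains and the full range of parameters, and it shows that consistency holds almost surely.
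\end{abstract}

\section{Introduction}

The coefficient of the leading operator in a parabolic stochastic partial differential equation can often be recovered exactly from one trajectory on a bounded time interval. The spectral approach does this by building an estimator from the first $N$ Fourier modes and letting $N\to\infty$. It was developed in \cite{HKR,HR} for linear equations whose modes are independent Ornstein--Uhlenbeck processes, so that the relevant moments are explicit. See \cite{Survey} for a survey.

Cialenco and Glatt-Holtz \cite{CGH} gave the first nonlinear result of this kind, for the 2D Navier--Stokes equations. They write the solution as $U=\bar U+R$, where $\bar U$ solves the linear equation, and prove that $R$ is smoother than $\bar U$. Pasemann and Stannat \cite{PS} turned this splitting into an abstract theorem for semilinear equations, and it remains the standard method; see \cite{ACP} and the recent account in \cite[Section~1.1]{GCZ}. Our purpose is to prove the theorem of \cite{CGH} by a shorter argument that needs no splitting.

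The equations are
\begin{equation}\label{eq:NSE}
\begin{gathered}
 dU+\big((U\cdot\nabla)U-\nu\Delta U+\nabla P\big)\,dt
   =\sum_{k\ge1}\lambda_k^{-\gamma}\Phi_k\,dW_k,\\
 \nabla\cdot U=0,\qquad U(0)=U_0,
\end{gathered}
\end{equation}
with unknown viscosity $\nu>0$. In the \emph{periodic case}, $\mathcal D=[-L/2,L/2]^2$ and $U$ is periodic with mean zero. In the \emph{Dirichlet case}, $\mathcal D\subset\mathbb R^2$ is a smooth bounded domain and $U=0$ on $\partial\mathcal D$. The pairs $(\lambda_k,\Phi_k)$ are the eigenvalues and eigenfunctions of the Stokes operator $A$, and the $W_k$ are independent Brownian motions.

Let $P_N$ project onto $\Phi_1,\dots,\Phi_N$, put $U^N=P_NU$, and write $B(U)$ for the Leray projection of $(U\cdot\nabla)U$. The estimators of \cite{CGH} depend on a parameter $\alpha$ and are given by
\begin{equation}\label{eq:est}
\begin{split}
 \hat\nu_N&=-\frac{\int_0^T(A^{1+2\alpha}U^N,dU^N)}{\int_0^T|A^{1+\alpha}U^N|^2dt},\\
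 \widetilde\nu_N&=\hat\nu_N-\frac{\int_0^T(A^{1+2\alpha}U^N,P_NB(U))\,dt}{\int_0^T|A^{1+\alpha}U^N|^2dt},\\
 \check\nu_N&=\hat\nu_N-\frac{\int_0^T(A^{1+2\alpha}U^N,P_NB(U^N))\,dt}{\int_0^T|A^{1+\alpha}U^N|^2dt}.
\end{split}
\end{equation}

\begin{Thm}\label{thm:intro}
Let $\gamma>1$, with $\gamma<5/4$ in the Dirichlet case, and let $U_0\in D(A^{\gamma-1/2})$.
\begin{itemize}
\item[(i)] For $\alpha>\gamma-1$, all three estimators converge to $\nu$ almost surely.
\item[(ii)] For $\alpha>\gamma-1/2$, the law of $N(\widetilde\nu_N-\nu)$ tends to a centered Gaussian.
\end{itemize}
\end{Thm}

This contains the main theorem of \cite{CGH}, where (i) is obtained in probability and $U_0\in D(A^\beta)$ is assumed for some $\beta>\gamma-1/2$.

The idea is that a high mode dissipates almost exactly the energy that the noise puts into it. It\^o's formula relates the present energy of a mode to the energy it has dissipated so far. The former is a multiple of the time derivative of the latter, so the formula is a stable linear ODE for the dissipated energy. Solving it gives one pathwise inequality, Proposition~\ref{prop:mode}. Summed against summable weights, this inequality gives the regularity of $U$. Summed against non-summable weights, it gives the asymptotics of the denominator in \eqref{eq:est}, of the martingale part of the error, and of the bracket of that martingale.

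Proposition~\ref{prop:mode} thereby replaces the following parts of \cite{CGH}: the mean and variance computations for the linear equation (Lemma~2.1), the two laws of large numbers (Lemma~2.2), the Galerkin and Gronwall argument for higher regularity (Theorem~2.6(ii)), the analysis of $R$ with its stopping times (Proposition~4.2), and the transfer from $\bar U$ to $U$ (Lemma~4.3 and Proposition~4.4). No moment of the solution is ever estimated, and the two boundary conditions are treated together.

Several ingredients are borrowed. The error formulas of Section~\ref{sec:est}, the Cauchy--Schwarz bound on their nonlinear terms, and the use of a martingale central limit theorem follow \cite{CGH}. Raising regularity step by step is standard, and is used for this problem in \cite{PS,ACP}. It\^o's formula for a squared mode underlies the trajectory fitting estimators of \cite{TFE} for linear equations, which are analyzed there through moments. Closest in spirit is the work of Nguyen and Shirikyan \cite{NS}, who estimate $\nu$ from the balance of the total energy as $T\to\infty$. Absorbing a martingale into the dissipation by an exponential inequality is familiar from the ergodic theory of \eqref{eq:NSE}; see \cite[Section~2.4]{KS}. Our contribution is the pathwise inequality for a single mode and its use in place of the splitting.

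Section~\ref{sec:setting} fixes the setting and proves two standard lemmas. Section~\ref{sec:est} expresses the errors in terms of the modes and states the theorem with its variance. Section~\ref{sec:proof} contains the proof.

\section{Mathematical Setting}\label{sec:setting}

\subsection{The Equation and Its Solutions}

Let $H$ be the space of divergence-free fields in $L^2(\mathcal D)^2$ that are periodic with mean zero, or have zero normal trace, according to the case. Its inner product and norm are $(\cdot,\cdot)$ and $|\cdot|$, and $P_H$ is the orthogonal projection onto $H$. Let $V$ be the intersection of $H$ with $H^1_{per}$ or $H^1_0$, respectively. The Stokes operator $A=-P_H\Delta$ has domain $H^2\cap V$, and $V=D(A^{1/2})$ carries the norm $\|v\|=|A^{1/2}v|$. We set $B(v)=P_H((v\cdot\nabla)v)$.

The $\Phi_k$ form an orthonormal basis of $H$, with $0<\lambda_1\le\lambda_2\le\cdots$. Weyl's law states that
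\begin{equation}\label{eq:weyl}
 \lambda_k/k\to\Lambda:=4\pi/|\mathcal D|.
\end{equation}
This is a lattice point count in the periodic case; for the Dirichlet case see \cite{Metivier,Ilyin}. Hence $\sum_k\lambda_k^{p-1}<\infty$ for $p<0$, while
\begin{equation}\label{eq:sum}
 N^{-p}\sum_{k\le N}\lambda_k^{p-1}\to\frac{\Lambda^{p-1}}{p}\qquad\text{for }p>0.
\end{equation}

The $W_k$ are Brownian motions with respect to a filtration satisfying the usual conditions. As in \cite{CGH}, a \emph{solution} is an adapted process with
\begin{equation}\label{eq:class}
 U\in C([0,T];V)\cap L^2(0,T;D(A))\quad\text{a.s.}
\end{equation}
that satisfies, in time-integrated form in $H$,
\begin{equation}\label{eq:abs}
 dU+(\nu AU+B(U))\,dt=\sum_k\lambda_k^{-\gamma}\Phi_k\,dW_k,\qquad U(0)=U_0 .
\end{equation}
For $\gamma>1$ and $U_0\in V$ there is a unique solution; see, for example, \cite{GZ}. We use nothing about it beyond this definition.

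\subsection{Two Facts About Martingales}

\begin{Lem}\label{lem:mart}
Let $X,X_1,X_2,\dots$ be continuous local martingales on $[0,T]$ that start at $0$.
\begin{itemize}
\item[(i)] For every $a>0$,
\[
 \Prb\Big(\sup_{t\le T}|X(t)|>a(1+\langle X\rangle_T)\Big)\le2e^{-2a^2}.
\]
\item[(ii)] If $\langle X_N\rangle_T$ tends in probability to a constant $q>0$, then $X_N(T)$ tends in law to $\mathcal N(0,q)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) On this event, one of the two positive supermartingales $\exp(\pm2aX-2a^2\langle X\rangle)$ exceeds $e^{2a^2}$ at some time. Both start at $1$, so the maximal inequality gives the bound.

(ii) By the Dambis--Dubins--Schwarz theorem \cite[Section~V.1]{RY}, we have $X_N(T)=b_N(\langle X_N\rangle_T)$ for a Brownian motion $b_N$, possibly on an enlarged space. For $\varepsilon>0$ and $0<\delta<q$, the probability that $|X_N(T)-b_N(q)|>\varepsilon$ is at most
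\[
 \Prb\big(|\langle X_N\rangle_T-q|>\delta\big)
 +\Prb\Big(\sup_{|t-q|\le\delta}|b_N(t)-b_N(q)|>\varepsilon\Big).
\]
The second term does not depend on $N$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The Nonlinear Term}

We use two classical linear estimates:
\begin{equation}\label{eq:linear}
 \|v\|_{H^{2r}}\le c\,|A^rv|,\qquad |A^sP_Hg|\le c\,\|g\|_{H^{2s}}.
\end{equation}
In the periodic case they hold for all $r,s\ge0$, because $A$ and $P_H$ are Fourier multipliers. In the Dirichlet case they hold for $0\le r\le1$ and $0\le s<1/4$. The first then follows by interpolation from $D(A)\subset H^2$. For the second, $P_H$ is bounded on $L^2$ and on $H^1$ \cite[Chapter~I]{Temam}, hence on $H^{2s}$, and $D(A^s)=H\cap H^{2s}$ with equivalent norms when $s<1/4$; see \cite{FM} and \cite[Chapter~1, Section~11]{LM}.

\begin{Lem}\label{lem:B}
Let $s\ge0$, with $s<1/4$ in the Dirichlet case. Then
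\[
 |A^sB(v)|\le c\,\|v\|\,|A^{s+3/4}v|\qquad\text{for all }v\in D(A^{s+3/4}).
\]
\end{Lem}

\begin{proof}
Put $m=2s+1$. Since $B(v)=P_H\nabla\cdot(v\otimes v)$, by \eqref{eq:linear} it suffices to show that
\begin{equation}\label{eq:product}
 \|v\otimes v\|_{H^m}\le c\,\|v\|_{H^1}\|v\|_{H^{m+1/2}}
\end{equation}
for arbitrary vector fields. We may take $v$ periodic. Indeed, in the Dirichlet case $m+1/2<2$, and there is an extension operator from $\mathcal D$ to a larger periodic square that is bounded on $H^r$ for all $0\le r\le2$.

Let $w(\xi)=1+|\xi|$ on $\mathbb Z^2$. The inequality $w(\xi+\eta)^m\le2^m(w(\xi)^m+w(\eta)^m)$ gives $w^m|\widehat{v\otimes v}|\le c\,|\hat v|*(w^m|\hat v|)$. By the inequalities of Young and H\"older,
\begin{align*}
 \|v\otimes v\|_{H^m}&\le c\,\|\hat v\|_{\ell^{6/5}}\|w^m\hat v\|_{\ell^{3/2}}\\
 &\le c\,\|w^{-1}\|_{\ell^3}\|v\|_{H^1}\,\|w^{-1/2}\|_{\ell^6}\|v\|_{H^{m+1/2}}.
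\end{align*}
This proves \eqref{eq:product}, because $\sum_{\xi\in\mathbb Z^2}w(\xi)^{-3}<\infty$.
\end{proof}

\section{Estimators for $\nu$: Error Formulas and the Main Result}\label{sec:est}

Normalize the modes by $x_k=\lambda_k^\gamma(U,\Phi_k)$ and $f_k=\lambda_k^\gamma(B(U),\Phi_k)$. Then \eqref{eq:abs} reads
\begin{equation}\label{eq:mode}
 dx_k+(\nu\lambda_kx_k+f_k)\,dt=dW_k .
\end{equation}
To the $k$th mode we attach
\begin{gather*}
 Y_k=\lambda_k\int_0^Tx_k^2\,dt,\qquad M_k(t)=\int_0^tx_k\,dW_k,\\
 G_k=x_k(0)^2+\frac1{\lambda_k}\int_0^Tf_k^2\,dt .
\end{gather*}
Thus $2\nu Y_k$ is the energy dissipated by the mode, and $G_k$ measures what it receives from the initial condition and the nonlinearity. These quantities are finite by \eqref{eq:class} and Lemma~\ref{lem:B} with $s=0$.

Throughout, $p$ and $\alpha$ are related by
\[
 p=2(\alpha-\gamma+1),
\]
so that $\alpha>\gamma-1$ means $p>0$, and $\alpha>\gamma-1/2$ means $p>1$. Put
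\begin{gather*}
 I_N(p)=\sum_{k\le N}\lambda_k^{p-1}Y_k=\int_0^T|A^{1+\alpha}U^N|^2dt,\qquad
 Z_N=\sum_{k\le N}\lambda_k^{p-1}M_k,\\
 K_N(v)=\int_0^T(A^{1+\alpha}U^N,A^\alpha P_NB(v))\,dt .
\end{gather*}
Almost surely $I_N(p)>0$, since $x_1$ has nonzero quadratic variation. By \eqref{eq:mode},
\[
 \int_0^T(A^{1+2\alpha}U^N,dU^N)=\sum_{k\le N}\lambda_k^{p-1}\int_0^Tx_k\,dx_k
 =Z_N(T)-\nu I_N(p)-K_N(U).
\]
Inserting this in \eqref{eq:est} gives
\begin{equation}\label{eq:errors}
\begin{gathered}
 \widetilde\nu_N-\nu=-\frac{Z_N(T)}{I_N(p)},\\
 \hat\nu_N-\widetilde\nu_N=\frac{K_N(U)}{I_N(p)},\qquad
 \check\nu_N-\hat\nu_N=-\frac{K_N(U^N)}{I_N(p)} .
\end{gathered}
\end{equation}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{Thm}\label{thm:main}
Let $\gamma>1$, with $\gamma<5/4$ in the Dirichlet case. Let $U$ be a solution in the sense of \eqref{eq:class}--\eqref{eq:abs} with $U_0\in D(A^{\gamma-1/2})$.
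\begin{itemize}
\item[(i)] If $\alpha>\gamma-1$, then $\widetilde\nu_N$, $\check\nu_N$ and $\hat\nu_N$ converge to $\nu$ almost surely.
\item[(ii)] If $\alpha>\gamma-1/2$, then
\[
 N(\widetilde\nu_N-\nu)\overset{d}{\longrightarrow}
 \mathcal N\Big(0,\ \frac{2\nu(\alpha-\gamma+1)^2}{\Lambda T(\alpha-\gamma+1/2)}\Big).
\]
\end{itemize}
\end{Thm}

\begin{Rmk}
In \cite{CGH} Weyl's law is written as $\lambda_k\approx\lambda_1k$, so the variance appears there with $\lambda_1$ in place of $\Lambda$. That symbol has to be read as $\lim\lambda_k/k$. It is not in general the first eigenvalue, which equals $\pi\Lambda$ in the periodic case.
\end{Rmk}

\section{Proof of the Main Theorem}\label{sec:proof}

The hypotheses of Theorem~\ref{thm:main} are in force. We write $C$ for finite constants that may depend on the sample path, but not on $k$ or $N$.

\subsection{Energy Balance for a Single Mode}

\begin{Prop}\label{prop:mode}
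Almost surely, for every $\varepsilon>0$ there is $c_\varepsilon<\infty$ such that
\begin{equation}\label{eq:key}
 E_k:=|2\nu Y_k-T|+|M_k(T)|\le\varepsilon+c_\varepsilon G_k
\end{equation}
for all sufficiently large $k$.
\end{Prop}

\begin{proof}
Let $\mu=2\nu\lambda_k$, and let $y(t)=\mu\int_0^tx_k^2\,dt'-t$ be the dissipated energy minus the injected energy. It\^o's formula for \eqref{eq:mode} says that
\[
 x_k(t)^2+y(t)=x_k(0)^2-2\int_0^tx_kf_k\,dt'+2M_k(t).
\]
Since $x_k^2=(y'+1)/\mu$, this is the ODE $y'/\mu+y=h$ with $y(0)=0$, where $h$ is the right-hand side minus $1/\mu$. Its solution satisfies
\[
 |2\nu Y_k-T|=|y(T)|=\Big|\int_0^T\mu e^{-\mu(T-t)}h(t)\,dt\Big|\le\sup_{[0,T]}|h| .
\]
Therefore
\begin{equation}\label{eq:ode}
 E_k\le\frac1{2\nu\lambda_k}+x_k(0)^2+2\int_0^T|x_kf_k|\,dt+3\sup_{[0,T]}|M_k| .
\end{equation}

The bracket of $\lambda_k^{1/2}M_k$ at time $T$ is $Y_k$. Apply Lemma~\ref{lem:mart}(i) to this local martingale with $a=\lambda_k^{1/4}$. Since $\sum_k\exp(-2\lambda_k^{1/2})<\infty$, the Borel--Cantelli lemma shows that, almost surely,
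\[
 \sup_{[0,T]}|M_k|\le\lambda_k^{-1/4}(1+Y_k)\qquad\text{for all large }k.
\]

Fix such a path and let $0<\delta\le\min\{1,\nu/2\}$. Using $2|x_kf_k|\le\delta\lambda_kx_k^2+f_k^2/(\delta\lambda_k)$ in \eqref{eq:ode}, we obtain
\[
 E_k\le2\delta(1+Y_k)+G_k/\delta\qquad\text{for all large }k.
\]
As $2\nu Y_k\le T+E_k$, we have $2\delta Y_k\le\delta T/\nu+E_k/2$. Hence $E_k\le2\delta(2+T/\nu)+2G_k/\delta$, which gives \eqref{eq:key} when $\delta$ is small.
\end{proof}

The first consequence is the regularity of the solution.

\begin{Cor}\label{cor:reg}
Almost surely, $\int_0^T|A^rU|^2dt<\infty$ for every $r<\gamma$.
\end{Cor}

\begin{proof}
By \eqref{eq:key}, $Y_k\le C(1+G_k)$ for all $k$. Let $0\le s<\gamma-1$, so that $s<1/4$ in the Dirichlet case. Multiplying by the summable weights $\lambda_k^{2s-2\gamma+1}$, summing, and using Lemma~\ref{lem:B} with \eqref{eq:class}, we get
\begin{align*}
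 \int_0^T|A^{s+1}U|^2dt&\le C\Big(1+|A^{s+1/2}U_0|^2+\int_0^T|A^sB(U)|^2dt\Big)\\
 &\le C\Big(1+\int_0^T|A^{s+3/4}U|^2dt\Big).
\end{align*}
So for $1\le r<\gamma$, the assertion for $r-1/4$ implies the assertion for $r$. It holds for $r\le1$ by \eqref{eq:class}, and therefore for all $r<\gamma$.
\end{proof}

\subsection{Consistency of the Estimators}

Theorem~\ref{thm:main}(i) follows at once from \eqref{eq:errors} and the next statement.

\begin{Prop}\label{prop:limits}
For every $p>0$, almost surely,
\begin{equation}\label{eq:info}
 N^{-p}I_N(p)\to\ell(p):=\frac{T\Lambda^{p-1}}{2\nu p},
\end{equation}
and each of $Z_N(T)$, $K_N(U)$ and $K_N(U^N)$ is $o(N^p)$.
\end{Prop}

\begin{proof}
Choose $s$ with $\gamma-1<s<\min\{\alpha,\gamma-3/4\}$, and with $s<1/4$ in the Dirichlet case. Let $v$ be $U$ or $U^N$. Since $P_N$ is a contraction on each $D(A^r)$, Lemma~\ref{lem:B} gives
\begin{equation}\label{eq:Bsmall}
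\begin{split}
 \int_0^T|A^\alpha P_NB(v)|^2dt
 &\le c\,\lambda_N^{2(\alpha-s)}\sup_{[0,T]}\|U\|^2\int_0^T|A^{s+3/4}U|^2dt\\
 &=o(N^p).
\end{split}
\end{equation}
The last step uses Corollary~\ref{cor:reg} and $2(\alpha-s)<p$. Also, by dominated convergence,
\[
 \lambda_N^{-p}|A^{\alpha+1/2}P_NU_0|^2
 =\sum_{k\le N}\Big(\frac{\lambda_k}{\lambda_N}\Big)^p\lambda_k^{2\gamma-1}(U_0,\Phi_k)^2\to0 .
\]
Together these show that
\[
 \sum_{k\le N}\lambda_k^{p-1}G_k
 =|A^{\alpha+1/2}P_NU_0|^2+\int_0^T|A^\alpha P_NB(U)|^2dt=o(N^p).
\]
Now sum \eqref{eq:key} against the weights $\lambda_k^{p-1}$. The finitely many exceptional $k$ contribute a bounded amount, so by \eqref{eq:sum}
\[
 \limsup_{N\to\infty}N^{-p}
 \Big(\Big|2\nu I_N(p)-T\sum_{k\le N}\lambda_k^{p-1}\Big|+|Z_N(T)|\Big)
 \le\frac{\varepsilon\Lambda^{p-1}}{p}.
\]
Since $\varepsilon$ is arbitrary, this proves \eqref{eq:info} and $Z_N(T)=o(N^p)$. Finally, by the Cauchy--Schwarz inequality, \eqref{eq:info} and \eqref{eq:Bsmall},
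\[
 K_N(v)^2\le I_N(p)\int_0^T|A^\alpha P_NB(v)|^2dt=o(N^{2p}).\qedhere
\]
\end{proof}

\subsection{Asymptotic Normality}

Let $p>1$. Since the $W_k$ are independent,
\begin{equation}\label{eq:bracket}
 \langle Z_N\rangle_T=\sum_{k\le N}\lambda_k^{2p-2}\int_0^Tx_k^2\,dt=I_N(2p-2).
\end{equation}
Apply \eqref{eq:info} with $2p-2>0$ in place of $p$. It shows that the bracket of $N^{1-p}Z_N$ at time $T$ tends almost surely to $\ell(2p-2)$. By Lemma~\ref{lem:mart}(ii), $N^{1-p}Z_N(T)$ tends in law to $\mathcal N(0,\ell(2p-2))$. By \eqref{eq:errors}, \eqref{eq:info} and Slutsky's lemma,
\[
 N(\widetilde\nu_N-\nu)=-\frac{N^{1-p}Z_N(T)}{N^{-p}I_N(p)}
\]
tends in law to a centered Gaussian with variance
\[
 \frac{\ell(2p-2)}{\ell(p)^2}=\frac{\nu p^2}{\Lambda T(p-1)}
 =\frac{2\nu(\alpha-\gamma+1)^2}{\Lambda T(\alpha-\gamma+1/2)} .
\]
This proves Theorem~\ref{thm:main}(ii). \qed

\begin{Rmk}
Independence of the $W_k$ was used only in \eqref{eq:bracket}. Part (i) therefore holds for any solution in the class \eqref{eq:class}, however the driving Brownian motions are correlated. In both parts $U_0$ may be random, with no moment condition.
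\end{Rmk}

\begin{thebibliography}{99}

\bibitem{ACP} R.~Altmeyer, I.~Cialenco and G.~Pasemann. Parameter estimation for semilinear SPDEs from local measurements. \emph{Bernoulli} 29 (2023). arXiv:2004.14728.

\bibitem{Survey} I.~Cialenco. Statistical inference for SPDEs: an overview. \emph{Stat. Inference Stoch. Process.} 21 (2018), 309--329.

\bibitem{CGH} I.~Cialenco and N.~Glatt-Holtz. Parameter estimation for the stochastically perturbed Navier--Stokes equations. \emph{Stochastic Process. Appl.} 121 (2011), 701--724. arXiv:1006.1952.

\bibitem{TFE} I.~Cialenco, R.~Gong and Y.~Huang. Trajectory fitting estimators for SPDEs driven by additive noise. \emph{Stat. Inference Stoch. Process.} 21 (2018), 1--19.

\bibitem{FM} H.~Fujita and H.~Morimoto. On fractional powers of the Stokes operator. \emph{Proc. Japan Acad.} 46 (1970), 1141--1143.

\bibitem{GZ} N.~Glatt-Holtz and M.~Ziane. Strong pathwise solutions of the stochastic Navier--Stokes system. \emph{Adv. Differential Equations} 14 (2009), 567--600.

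\bibitem{GCZ} Z.~Guo, I.~Cialenco and M.~Zhong. Identification of diffusion and reaction functions from stochastic diffusion-reaction PDEs. arXiv:2612.29595, 2026.

\bibitem{HKR} M.~Huebner, R.~Khasminskii and B.~L.~Rozovskii. Two examples of parameter estimation for stochastic partial differential equations. In \emph{Stochastic Processes}, Springer, 1993, 149--160.

\bibitem{HR} M.~Huebner and B.~L.~Rozovskii. On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. \emph{Probab. Theory Related Fields} 103 (1995), 143--163.

\bibitem{Ilyin} A.~A.~Ilyin. On the spectrum of the Stokes operator. \emph{Funct. Anal. Appl.} 43 (2009), 254--263.

\bibitem{KS} S.~Kuksin and A.~Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.

\bibitem{LM} J.-L.~Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I. Springer, 1972.

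\bibitem{Metivier} G.~M\'etivier. Valeurs propres d'op\'erateurs d\'efinis par la restriction de syst\`emes variationnels \`a des sous-espaces. \emph{J. Math. Pures Appl.} 57 (1978), 133--156.

\bibitem{NS} T.~H.~Nguyen and A.~Shirikyan. Viscosity estimation for 2D pipe flows I. Construction, consistency, asymptotic normality. arXiv:2407.07369, 2024.

\bibitem{PS} G.~Pasemann and W.~Stannat. Drift estimation for stochastic reaction-diffusion systems. \emph{Electron. J. Stat.} 14 (2020), 547--579.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{Temam} R.~Temam. \emph{Navier--Stokes Equations: Theory and Numerical Analysis}. AMS Chelsea, 2001.

\end{thebibliography}

\end{document}
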